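\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{When Are Recurring Auctions Optimal?\\ Dynamic Mechanism Design with Costly Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A seller faces privately informed buyers who must pay an entry cost before they can communicate with her. We ask when a recurring auction, in which an unsold item is offered again at a new anonymous reserve price, is optimal among all dynamic mechanisms, including discriminatory, adaptive and randomized ones. With discount factor $\delta$, it is optimal for every entry cost and every time limit if and only if the elasticity of a buyer's net value with respect to his quantile is at least $(1+\sqrt\delta)/(1-\sqrt\delta)$ wherever that value is positive. The same criterion, applied to virtual values, governs profit. In particular, recurring auctions are exactly optimal when the reserve price is interior and the entry cost is small, and when each potential buyer is unlikely to be interested.

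\medskip\noindent\textbf{Keywords:} recurring auctions, dynamic mechanism design, entry, symmetry.

\noindent\textbf{JEL Classification Codes:} D44, D82, D83.
\end{abstract}

\section{Introduction}

An asset that fails to sell at auction is usually offered again at a lower reserve price. Deng and Zhou (2023) explain this practice by costly entry. Strong buyers enter early, weak buyers wait, and each failed round tells the remaining buyers that competition is mild. They show that such a \emph{recurring auction} improves on the symmetric equilibria of single-round auctions, and they derive the best sequence of reserve prices. This leaves open whether the seller could use her time better in some entirely different way.

She has many alternatives. She can approach buyers one at a time, or give identical buyers different reserve prices. She can postpone the sale after somebody has entered, and use his report to decide whom to invite next. She can even pay a weak buyer to enter just to learn that he is weak. Because communication itself is costly, the revelation principle does not collapse these possibilities into one round. The designer must optimize over adaptive procedures that use arbitrary sets of types as entry rules.

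This paper gives an exact condition under which none of this helps. Let $w(u)$ be the \emph{worth} of a buyer at quantile $u$: his value net of the seller's if she maximizes efficiency, and his net virtual value if she maximizes profit. Put
\[
\eta:=\frac{1+\sqrt\delta}{1-\sqrt\delta}.
\]
If $w(u)/u^\eta$ is nondecreasing, the best recurring auction is optimal among all dynamic mechanisms, for any number of buyers, any entry cost and any time limit (Theorem~\ref{t:opt}). If not, then for any number of buyers above one, there is an entry cost at which staggering the invitations does strictly better under every sufficiently long time limit (Theorem~\ref{t:iff}).

The condition reflects a trade-off. Staggering makes it less likely that two buyers pay the entry cost at the same time. It also makes a strong buyer wait while a weaker one is invited. The most profitable small departure from anonymity favors two buyers in alternate rounds, and $\eta$ is the elasticity at which this departure breaks even. The main work is to show that at this same elasticity no large departure pays either.

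For a patient seller the condition is demanding. For a given entry cost, however, it is needed only for types that might stay out of the first round. It therefore holds for regular distributions with an interior reserve price when entry is cheap enough (Corollary~\ref{c:small}). It also holds, whatever the entry cost, when the serious buyers are hidden in a crowd of onlookers (Corollary~\ref{c:crowd}).

The paper contributes to the literature on auctions with informed, costly entry that begins with Samuelson (1985). Stegeman (1996), Celik and Yilankaya (2009) and Lu (2009) study optimal single-round mechanisms and show that they can be asymmetric; Tan and Yilankaya (2006) study asymmetric equilibria of the second-price auction. The closest result is that of Celik and Yilankaya, who tie the symmetry of the optimal single-round auction to monotonicity of the virtual value divided by the distribution function. That is our condition at $\delta=0$. With one round there is nothing to adapt to, and the problem reduces to choosing one cutoff for each buyer. The benefit of staggered thresholds also appears in the priority games of Blumrosen, Nisan and Segal (2007).

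McAdams (2015), Bulow and Klemperer (2009) and Roberts and Sweeting (2013) compare particular dynamic formats with simultaneous ones. Cr\'emer, Spiegel and Zheng (2007, 2009) find optimal mechanisms when the seller pays to contact buyers or buyers pay to learn their values. We borrow their reduction to a search problem in virtual values. In their models a buyer's entry does not depend on his value, so there is no sorting and nothing is learned from an empty round. Gonczarowski, Immorlica, Li and Lucier (2021) give approximately optimal mechanisms for private participation costs. To our knowledge, no earlier result identifies the optimal mechanism for informed entry with discounting and several rounds without restricting the class of mechanisms.

Section 2 sets out the model. Section 3 presents two examples, the results and the structure of the argument. Section 4 concludes. Proofs are in Appendix A.

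\section{Model}

A seller with value $v_s$ has one item and faces $N\ge2$ potential buyers. Their values are independent draws from a distribution $F$ on $[\underline v,\overline v]$ with a continuous positive density $f$ on $(\underline v,\overline v]$. If $\underline v\le v_s$, we allow an atom at $\underline v$, representing buyers who are not interested. Buyer $k$'s \emph{type} is his quantile $u_k$, which is uniform on $[0,1]$. His value is $v(u_k)$, where $v$ is the quantile function. He knows it from the start.

There are $T<\infty$ dates and a common discount factor $\delta\in(0,1)$. All parties are risk neutral. A \emph{dynamic mechanism} operates as follows at each date.
\begin{enumerate}
\item The seller sends arbitrary public or private messages.
\item Buyers who have not entered decide simultaneously whether to pay the entry cost $K>0$. A buyer who pays it is a bidder from then on.
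\item The seller exchanges arbitrary messages and payments with the bidders, and may award the item to one of them.
\end{enumerate}
A buyer who has not entered cannot send messages, pay or receive the item. The seller commits to the mechanism and may randomize. Our upper bounds cover every Bayes--Nash equilibrium, whether or not it is symmetric or pure.

The seller maximizes either expected total surplus or expected profit, both measured net of $v_s$. In the two cases, the \emph{worth} of type $u$ is respectively
\[
w(u)=[v(u)-v_s]^+\qquad\text{and}\qquad w(u)=[v(u)-(1-u)v'(u)-v_s]^+ .
\]
\begin{assumption}[Regularity]
The function $w$ is continuous and nondecreasing. Where it is positive, it is continuously differentiable with $w'>0$. Moreover, $K<w(1)$.
\end{assumption}

Let $n_t$ be the number of buyers who enter at date $t$, and let $\tau$ be the date of sale. In any equilibrium the seller's objective is at most
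\begin{equation}\label{e:vs}
\E\Big[\delta^{\tau-1}w(u_{\mathrm{winner}})-K\sum_{t=1}^T\delta^{t-1}n_t\Big],
\end{equation}
where the first term is zero if there is no sale. For surplus this is immediate. For profit it is the argument of Myerson (1981). If $Q_k$ is buyer $k$'s expected discounted allocation, the envelope theorem makes his expected payoff equal to that of his lowest type, which is nonnegative, plus $\int_0^1(1-u)v'(u)Q_k(u)\,du$. The bound is attained if the lowest types get zero and only types of positive worth win.

A \emph{recurring auction} holds an English auction with an anonymous reserve price at each date until the item is sold. We use one result of Deng and Zhou (2023, Proposition 1 and equation (3)). For any thresholds $1=x_0\ge x_1\ge\dots\ge x_T$, there are reserve prices that support a symmetric perfect Bayesian equilibrium in which types in $(x_t,x_{t-1}]$ enter at date $t$ if the item is unsold, and bid truthfully. (An atom below $x_T$ does not affect this, since only the total mass of types below $x_T$ matters.) If $w(x_T)>0$, the seller's objective is then
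\begin{equation}\label{e:S}
S(x)=\sum_{t=1}^T\delta^{t-1}\Big[\int_{x_t}^{x_{t-1}}w(u)\,d(u^N)-NKx_{t-1}^{N-1}(x_{t-1}-x_t)\Big].
\end{equation}
Types of worth below $K$ contribute negatively to $S$, so a maximizer excludes them. We say that \emph{the recurring auction is optimal} if no equilibrium of any dynamic mechanism yields more than $\max_xS(x)$.

Throughout, $q:=\sqrt\delta$ and $\eta:=(1+q)/(1-q)$. We put $\delta_t:=\delta$ for $t<T$, $\delta_T:=0$ and $c_t:=1-\delta_t$. Then
\begin{equation}\label{e:weights}
\sum_{r=t}^T\delta^{r-t}c_r=1\qquad\text{for every }t .
\end{equation}

\section{Illustrative Examples and Optimality Analysis}

\subsection{Illustrative Examples}

\begin{example}\label{x:one}
There are two buyers with values uniform on $[0,1]$, and $v_s=0$, $K=0.2$, $\delta=0.97$ and $T=2$. The seller maximizes surplus.
\end{example}

This is the leading example of Deng and Zhou (2023). The best recurring auction has thresholds of about $(0.66,0.36)$ and yields $0.418$. Suppose instead that the seller offers the item to buyer 1 at a price of $0.3$ and, if he stays out, to buyer 2 for free at the next date. The surplus is $0.275+0.97\times0.5\times0.32\approx0.430$. So the recurring auction is not optimal, even though the symmetric auction is the best single-round mechanism here.

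\begin{example}\label{x:two}
Keep the other parameters of Example~\ref{x:one}, but let there be $400$ potential buyers. Each is interested with probability $1/200$, in which case his value is uniform on $[0,1]$. Otherwise his value is zero.
\end{example}

There are still two interested buyers on average, but the seller does not know who they are. Corollary~\ref{c:crowd} below shows that no dynamic mechanism now improves on the recurring auction. This remains true for every $K$ and $T$.

To see what separates the examples, start from the best recurring auction. Multiply buyer 1's date-$t$ threshold by $e^{\theta\varepsilon_t}$ and buyer 2's by $e^{-\theta\varepsilon_t}$, with $\varepsilon_0=0$. The distribution of the date of sale is unchanged. The proof of Theorem~\ref{t:iff} shows that the objective changes by $\theta^2Q(\varepsilon)+o(\theta^2)$, where
\begin{equation}\label{e:Q}
Q(\varepsilon)=\sum_{t=1}^T\delta^{t-1}\Big[\underbrace{Kx_{t-1}^{N-1}x_t(\varepsilon_t-\varepsilon_{t-1})^2}_{\text{entry costs saved}}-\underbrace{c_tx_t^{N+1}w'(x_t)\varepsilon_t^2}_{\text{stronger buyers delayed}}\Big].
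\end{equation}
In late rounds the thresholds are close to the type $u$ with $w(u)=K$. The alternating sequence $\varepsilon_t=(-1/q)^t$ then saves an amount proportional to $(1+q)^2w(u)$ per round and loses one proportional to $(1-\delta)uw'(u)$. The two balance when $uw'(u)/w(u)=\eta$.

\subsection{Optimality of Recurring Auctions}

Let $Y$ be the highest worth among $N-1$ buyers, and define
\begin{equation}\label{e:ubar}
\bar u:=\max\big\{u\in[0,1]:(1-\delta)\,\E\,(w(u)-Y)^+\le K\big\}.
\end{equation}
Types above $\bar u$ are strong enough to be worth calling at once, whatever the other buyers do.

\begin{theorem}[Global Optimality]\label{t:opt}
Suppose that $w(u)/u^\eta$ is nondecreasing on $(0,\bar u]$. Then for every time limit $T$, the recurring auction is optimal among all dynamic mechanisms.
\end{theorem}

Under this condition, the reserve prices in Theorems 3 and 4 of Deng and Zhou (2023) solve the unrestricted design problem. The seller needs neither the buyers' identities nor any adaptation beyond stopping at the first entry. The exponent cannot be lowered.

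\begin{theorem}[Exact Boundary]\label{t:iff}
Fix $F$, $v_s$, $\delta$ and $N\ge2$. The recurring auction is optimal for every $K\in(0,w(1))$ and every $T$ if and only if $w(u)/u^\eta$ is nondecreasing on $(0,1]$.

More precisely, suppose that $K=w(u^*)$ for some $u^*\in(0,1)$ with $u^*w'(u^*)<\eta w(u^*)$. Then for all sufficiently large $T$, a mechanism with buyer-specific entry thresholds does strictly better than the best recurring auction.
\end{theorem}

For efficiency, the condition in Theorem~\ref{t:iff} reads
\[
\frac{(v-v_s)f(v)}{F(v)}\le\frac{1-\sqrt\delta}{1+\sqrt\delta}\qquad\text{for all $v>v_s$ in $(\underline v,\overline v]$.}
\]
For profit, $v-v_s$ is replaced by $(J(v)-v_s)/J'(v)$, where $J$ is the virtual value, and the inequality is required where $J(v)>v_s$. We record two settings in which Theorem~\ref{t:opt} applies.

\begin{corollary}[Small Entry Costs]\label{c:small}
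Suppose that $w=0$ on $[0,u_0]$ and $w'\ge\gamma>0$ on $(u_0,1]$, where $u_0>0$. If $K\le(1-\sqrt\delta)^2\gamma u_0^N$, the recurring auction is optimal for every $T$.
\end{corollary}

For a profit-maximizing seller, $u_0$ is the quantile of the monopoly reserve price. The corollary thus covers every distribution satisfying Assumption 1 whose reserve price is interior and whose worth has slope bounded away from zero above it.

\begin{corollary}[Buyers in a Crowd]\label{c:crowd}
Suppose each potential buyer is interested with probability $\pi$. An interested buyer draws his value from a distribution on $[\underline v,\overline v]$ with worth function $w_0$, and an uninterested buyer has value $\underline v\le v_s$. If $w_0'\ge\gamma w_0$ wherever $w_0>0$, and $\pi\le\gamma/(\gamma+\eta)$, then the recurring auction is optimal for every $N$, $K$ and $T$.
\end{corollary}

With uniform values, $v_s=0$ and $\delta=0.95$, it suffices that $\pi\le1/79$ for efficiency and $\pi\le1/40$ for profit. In Example~\ref{x:two}, $\gamma=1$ and $\eta<132$. For comparison, Deng and Zhou proxy the number of potential buyers of a foreclosed home by the number of entrants plus one thousandth of the number of people who showed interest online.

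\subsection{Bounding General Mechanisms}\label{s:bounds}

This subsection assumes the hypothesis of Theorem~\ref{t:opt}. It implies $w(0)=0$, so there is a unique $u_K\in(0,\bar u]$ with $w(u_K)=K$. We bound every mechanism by two successive relaxations, and then show that the second is solved by a recurring auction.

\paragraph{The clairvoyant problem.}
A \emph{schedule} assigns each type $u$ of each buyer $k$ an entry date $\tau_k(u)\in\{1,\dots,T,\infty\}$. It is \emph{admissible} if types below $u_K$ never enter and types above $\bar u$ enter at date 1. Let $\tau$ be the first date at which somebody enters. Let $n$ be the number of entrants at that date, $m$ their highest worth, and $Z$ the highest worth among all buyers. The \emph{clairvoyant payoff} of the schedule is
\begin{equation}\label{e:clair}
\E\Big[\delta^{\tau-1}\big(c_\tau m+\delta_\tau\max\{m,Z-K\}-Kn\big)\Big],
\end{equation}
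with payoff zero when $\tau=\infty$. After the first entry, the seller is treated as if she learned every type and could bring in the best buyer at the next date. Let $C^*$ be the supremum of \eqref{e:clair} over admissible schedules.

\begin{lemma}[Removing Adaptation]\label{l:clair}
No equilibrium of any dynamic mechanism yields more than $C^*$.
\end{lemma}

The substance of the lemma is admissibility. Without it, the seller could buy clairvoyance by calling in a worthless buyer. We show that in the true problem, a report from a buyer of worth below $K$ is never worth its cost.

\begin{lemma}[Approximate Sorting]\label{l:sort}
Some admissible schedule attains $C^*$ and has the following property. For each buyer $k$ and date $t<T$, if $U$ is the essential supremum of the types with $\tau_k>t$, then almost every type below $\delta U$ also has $\tau_k>t$.
\end{lemma}

\paragraph{The free-schedule problem.}
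Consider a state at date $t$ in which buyer $k$'s type is uniform on a set $A_k\supseteq[0,u_K)$, and let $G_k$ be the distribution function of his worth. A \emph{threshold schedule} consists of numbers
\[
1=x_{k,t-1}\ge x_{k,t}\ge\dots\ge x_{k,T}\ge G_k(K).
\]
By date $r$, the top fraction $1-x_{k,r}$ of buyer $k$'s types has been called. When $t=1$ we take $A_k=[0,1]$ and also require $x_{k,1}\le\bar u$. Define
\[
\rho_{k,r}=\frac{x_{k,r}}{x_{k,r-1}},\quad P_r=\prod_kx_{k,r},\quad \lambda_r=\sum_k(1-\rho_{k,r}),\quad H_r(y)=\prod_k\max\{x_{k,r},G_k(y)\}.
\]
Here $H_r$ is the distribution function of $M_r$, the highest worth called by date $r$ (zero if nobody has been called). The \emph{free-schedule payoff} is
\begin{equation}\label{e:Phi}
\Phi=\sum_{r=t}^T\delta^{r-t}\big[c_r\,\E M_r-KP_{r-1}\lambda_r\big].
\end{equation}
The seller pays only for the first group of entrants. Afterwards the schedule runs on at no cost, and the item passes to the best buyer called so far. A maximizer exists by compactness. Let $\Phi^*$ be the maximum for $t=1$.

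\begin{lemma}[Delay Costs at Most One Entry]\label{l:delay}
In any state at a date $t\ge2$, a maximizer of $\Phi$ satisfies, for every $m\ge0$,
\[
\E\max\{m,Z-K\}\le\sum_{r=t}^T\delta^{r-t}c_r\,\E\max\{m,M_r\}.
\]
\end{lemma}

Running the optimal schedule for free is thus at least as good as clairvoyance. Together with approximate sorting, this lets us pass to thresholds.

\begin{lemma}[Reduction to Thresholds]\label{l:thr}
$C^*\le\Phi^*$.
\end{lemma}

\begin{lemma}[Symmetry]\label{l:sym}
Every maximizer of $\Phi$ for $t=1$ gives all buyers the same thresholds.
\end{lemma}

With common thresholds, anybody called later is weaker than the first entrants. The free continuation is then useless, and $\Phi=S(x)$ by \eqref{e:weights}. Hence every mechanism yields at most $C^*\le\Phi^*\le\max_xS(x)$, which is Theorem~\ref{t:opt}.

\section{Conclusion}

Costly entry gives a seller reasons to discriminate among identical buyers and to adapt her invitations to what she hears. We have found exactly when she can ignore both for all entry costs and time limits: the elasticity of worth with respect to the quantile must be at least $(1+\sqrt\delta)/(1-\sqrt\delta)$. This supports anonymous recurring auctions when entry is cheap or serious buyers are hard to identify. It also shows that a sufficiently patient seller who faces a few known buyers and a long time limit can do better by staggering her invitations.

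We have not found the optimal mechanism when the condition fails. For a single given entry cost, there also remains a gap between the sufficient condition on $(0,\bar u]$ and the necessary condition at $u_K$ for long time limits.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Blumrosen, L., N. Nisan, and I. Segal (2007). Auctions with severely bounded communication. \emph{Journal of Artificial Intelligence Research} 28, 233--266.

Bulow, J., and P. Klemperer (2009). Why do sellers (usually) prefer auctions? \emph{American Economic Review} 99, 1544--1575.

Celik, G., and O. Yilankaya (2009). Optimal auctions with simultaneous and costly participation. \emph{B.E. Journal of Theoretical Economics} 9(1).

Cr\'emer, J., Y. Spiegel, and C. Z. Zheng (2007). Optimal search auctions. \emph{Journal of Economic Theory} 134, 226--248.

Cr\'emer, J., Y. Spiegel, and C. Z. Zheng (2009). Auctions with costly information acquisition. \emph{Economic Theory} 38, 41--72.

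Deng, S., and Q. Zhou (2023). Recurring auctions with costly entry: Theory and evidence. arXiv:2306.17355.

Gonczarowski, Y. A., N. Immorlica, Y. Li, and B. Lucier (2021). Revenue maximization for buyers with costly participation. arXiv:2103.03980.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 13--20.

Lu, J. (2009). Auction design with opportunity cost. \emph{Economic Theory} 38, 73--103.

McAdams, D. (2015). On the benefits of dynamic bidding when participation is costly. \emph{Journal of Economic Theory} 157, 959--972.

Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

Roberts, J. W., and A. Sweeting (2013). When should sellers use auctions? \emph{American Economic Review} 103, 1830--1861.

Samuelson, W. F. (1985). Competitive bidding with entry costs. \emph{Economics Letters} 17, 53--57.

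Stegeman, M. (1996). Participation costs and efficient auctions. \emph{Journal of Economic Theory} 71, 228--259.

Tan, G., and O. Yilankaya (2006). Equilibria in second price auctions with participation costs. \emph{Journal of Economic Theory} 130, 205--219.
\endgroup

\appendix
\section{Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We write $|A|$ for Lebesgue measure. The hypothesis of Theorem~\ref{t:opt} is used in the form
\begin{equation}\label{a:el}
w(u)\le w(U)\,(u/U)^\eta\qquad\text{for }0\le u\le U\le\bar u,\ U>0 .
\end{equation}
Note that $(1-\delta)\eta=(1+q)^2$ and $\eta+1=2/(1-q)$.

\begin{proof}[Proof of Lemma~\ref{l:clair}]
\textbf{Step 1: A planning problem.}
Fix a mechanism and an equilibrium, and condition on all randomization by the seller and the buyers. The messages that a buyer has received before entering are then determined by the types and entry dates of earlier entrants. So the equilibrium defines a \emph{policy}: at each date, as a function of these data, it names for each remaining buyer a set of types who enter. Given the history, the remaining buyers' types are independent and uniform on the sets of types that have stayed out so far.

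By \eqref{e:weights}, the bound \eqref{e:vs} is at most
\begin{equation}\label{a:plan}
\E\sum_{t=1}^T\delta^{t-1}\big(c_tM_t-Kn_t\big),
\end{equation}
where, in this formula, $M_t$ is the highest worth among those who have entered by date $t$. Consider a planner who maximizes \eqref{a:plan} over policies. Her state consists of the remaining buyers' type sets and the incumbent worth $m$. For a fixed continuation policy, her payoff is nondecreasing, convex and $1$-Lipschitz in $m$. The same is therefore true of her value. In particular, nearly optimal continuations can be chosen piecewise constant in $m$, and the principle of optimality applies.

By \eqref{e:weights}, an entry cost paid at date $s$ is equivalent to subtracting $K$ from $M_r$ at every date $r\ge s$. Also,
\begin{equation}\label{a:spread}
\max\{y,m\}-K\le\max\{y-K,m\}.
\end{equation}
Hence, after a first entry with highest worth $m$, the planner's payoff from the next date on is at most $\max\{m,Z-K\}$. Her payoff from any policy is thus at most the clairvoyant payoff of the schedule that she follows as long as nobody enters. It remains to show that this schedule can be taken admissible at an arbitrarily small loss.

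Call a set $A$ \emph{thick} if it contains $[0,\max\{u_K,\tfrac12\sup A\})$. The initial sets $[0,1]$ are thick. Suppose that nobody has entered before date $t$ and that the current type sets $A^-_k$ are thick. Let $A_k\subseteq A^-_k$ be the types that stay out at date $t$, and let $\Psi(A)$ be the planner's payoff from date $t$ on if she continues optimally. We prove:

\smallskip\noindent
\emph{Claim. For any buyer $k$ and any $\zeta>0$, the set $A_k$ can be replaced by a thick subset of $A_k^-\cap[0,\bar u]$ while lowering $\Psi$ by at most $\zeta$.}
\smallskip

Applying the claim to each buyer at date 1, then to each buyer at date 2, and so on, gives an admissible schedule at a loss of at most $NT\zeta$. This proves the lemma.

\textbf{Step 2: The values of entering and of staying out.}
Let $M$ be the highest worth among $k$'s rivals who enter at date $t$, or zero if there are none. Let $V(y)$ be the value from date $t+1$ of the problem that contains only the remaining rivals and has incumbent worth $\max\{y,M\}$. Both depend on the rivals' date-$t$ outcome. We omit the rivals' date-$t$ entry costs, which do not depend on $k$. Put
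\[
h(y)=\E\big[c_t\max\{y,M\}+\delta_tV(y)\big],\qquad e(y)=h(y)-h(0).
\]
If $k$ has worth $y$ and enters, the planner gets $h(y)-K$. If he stays out and she ignores him from then on, she gets $h(0)$. The function $e$ is nondecreasing, convex and $1$-Lipschitz, with $e(0)=0$. Since $V(y)-V(0)\le(y-M)^+$,
\begin{equation}\label{a:e}
\E[V(y)-V(0)]\le e(y),\qquad c_t\,\E(y-M)^+\le e(y).
\end{equation}

Take a $\zeta$-optimal continuation for the event that $k$ stays out, and keep its rule for calling the rivals as long as $k$ has not entered. Given this rule, let $g(y)$ be the highest payoff attainable when $k$ has worth $y$, stays out at date $t$, and chooses when (if ever) to enter as a function of the rivals' history, with the planner continuing optimally after he enters. As a supremum over stopping rules, $g$ is nondecreasing, convex and $1$-Lipschitz. For $B\subseteq A_k^-$ define
\[
J(B)=\int_Bg(w(u))\,du+\int_{A_k^-\setminus B}\big(h(w(u))-K\big)\,du .
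\]
Then $J(B)\le|A_k^-|\,\Psi(B,A_{-k})$ for every $B$, and $J(A_k)\ge|A_k^-|(\Psi(A)-\zeta)$.

By \eqref{a:spread}, the option of bringing in $k$ later is worth no more than a free incumbent of worth $(y-K)^+$. So $g(y)\le h(0)+\delta_t\E[V((y-K)^+)-V(0)]$, which gives
\begin{equation}\label{a:g}
g(y)\le h(0)+\delta\,e\big((y-K)^+\big),\qquad g(y)\le h(y)-c_t\,\E(y-M)^+ .
\end{equation}

We consider two candidates for the set of types that stay out:
\[
B=\{u\in A_k^-:g(w(u))\ge h(w(u))-K\},\qquad B'=\{u\in A_k^-:e(w(u))\le K\}.
\]
The set $B$ maximizes $J$. Using $B'$ and ignoring $k$ after he stays out shows that
\[
|A_k^-|\,\Psi(B',A_{-k})\ge J':=|A_k^-|\,h(0)+\int_{A_k^-}\big(e(w(u))-K\big)^+du .
\]
Both sets lie in $[0,\bar u]$. For $t=1$ this follows from \eqref{a:e}, \eqref{a:g} and \eqref{e:ubar}, because $M$ is at most the highest rival worth. For later dates it is inherited from $A_k^-$. The set $B'$ is thick, since it is the intersection of $A_k^-$ with an interval containing $[0,u_K]$. It therefore suffices to show that either $B$ is thick or $J(B)\le J'$.

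\textbf{Step 3: Comparing the candidates.}
If $|B|=0$, then $J(B)\le J'$. Otherwise put
\[
U=\sup B,\quad\bar y=w(U),\quad u_1=\max\{u_K,U/2\},\quad\kappa=K-e(w(u_1)),\quad\Gamma=\delta\,e\big((\bar y-K)^+\big).
\]
Thickness of $A_k^-$ gives $[0,u_1)\subseteq A_k^-$. By continuity and \eqref{a:g},
\begin{equation}\label{a:top}
e(\bar y)-K\le g(\bar y)-h(0)\le\Gamma .
\end{equation}
We first show that
\begin{equation}\label{a:kappa}
\kappa\ge0\qquad\text{and}\qquad\kappa+\Gamma\le\frac{\kappa}{1-q}.
\end{equation}

Suppose $u_1=u_K$. Then $\kappa=K-e(K)\ge0$. If $\bar y\le K$, then $\Gamma=0$. If $\bar y>K$, convexity and \eqref{a:top} give
\[
e(\bar y-K)+e(K)\le e(\bar y)\le K+\delta e(\bar y-K),
\]
so $\Gamma\le\delta\kappa/(1-\delta)$. In both cases \eqref{a:kappa} holds.

Suppose $u_1=U/2$. As $\Gamma\le\delta e(\bar y)$, \eqref{a:top} gives $e(\bar y)\le K/(1-\delta)$ and $\Gamma\le\delta K/(1-\delta)$. By convexity, \eqref{a:el} and $2^{-\eta}\le2/(\eta+1)=1-q$,
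\[
e(w(u_1))\le2^{-\eta}e(\bar y)\le\frac{K}{1+q}.
\]
Hence $\kappa\ge qK/(1+q)$ and $\Gamma\le q\kappa/(1-q)$, which is \eqref{a:kappa}.

Now, if $g(0)\ge h(0)-\kappa$, every $u<u_1$ satisfies
\[
g(w(u))\ge h(0)-\kappa=h(w(u_1))-K\ge h(w(u))-K,
\]
so $B$ is thick. If instead $g(0)<h(0)-\kappa$, then convexity of $g$, \eqref{a:top} and \eqref{a:el} give
\[
g(w(u))-h(0)\le-\kappa+(\kappa+\Gamma)(u/U)^\eta\qquad\text{for }u\le U.
\]
Integrating and using \eqref{a:kappa},
\[
\int_B\big(g(w(u))-h(0)\big)du\le-\kappa|B|+\frac{(\kappa+\Gamma)U}{\eta+1}\le\kappa\,(u_1-|B|)\le\int_{[0,u_1)\setminus B}\big(K-e(w(u))\big)du .
\]
Therefore
\[
J(B)-|A_k^-|\,h(0)\le\int_{A_k^-\setminus(B\cup[0,u_1))}\big(e(w(u))-K\big)du\le J'-|A_k^-|\,h(0).
\]
This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sort}]
Allow each type to randomize over his admissible dates. The randomized schedules form a weak* compact set. The payoff \eqref{e:clair} is a multilinear integral with a bounded kernel, so it is weak* continuous and attains its maximum. Replacing each buyer's schedule in turn by a pure best response gives a pure maximizer. At this maximizer, almost every type's date is optimal given the other buyers' schedules.

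Fix $k$ and $t<T$. Let $U\le\bar u$ be as in the statement, and let $u'\ge u_K$ be the essential infimum of the types of $k$ that enter at date $t$. We show that $u'\ge\delta U$ whenever these types have positive measure. This suffices, because $U$ is nonincreasing in $t$. We may assume $u'<U$. Put $y'=w(u')$ and $y=w(U)$.

Condition on no rival entering before $t$, and let $\Pi_s(z)$ be the payoff, discounted to date $t$, when $k$ has worth $z$ and is scheduled for date $s\ge t$. By continuity, there is an $s>t$, possibly $\infty$, such that
\begin{equation}\label{a:br}
\Pi_s(y)\ge\Pi_t(y),\qquad\Pi_t(y')\ge\Pi_{s'}(y')\quad\text{for all }s'>t .
\end{equation}

Let $M$ be the highest worth among rivals entering at $t$ (zero if none), and let $Y$ be the highest worth among all rivals. For given rival types, the payoff from entering at $t$ has derivative in $z$ equal to
\[
(1-\delta)\one\{z>M\}+\delta\one\{z>\max(M,Y-K)\}.
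\]
Compare this with the derivative under date $s$. If $M>0$, the latter is at most the second term. If $M=0$ and $s\ne T$, it is at most $\delta$ times the whole expression. Since $\Pr(M=0)>0$, the difference $\Pi_t-\Pi_s$ is strictly increasing when $s\neq T$, contradicting \eqref{a:br}. So $s=T$.

Let $\mathcal E$ be the event that no rival enters before $T$, and on $\mathcal E$ let $M'$ be the highest worth among rivals entering at $T$ (zero if none). Let $y^*\ge K$ be the essential supremum of the worths of never-entering types, over all buyers. Off $\mathcal E$, the derivative under date $T$ is at most $\delta\one\{z>\max(M,Y-K)\}$. On $\mathcal E$ it is
\[
\delta^{T-t}\one\{z>M'\}\le\delta\one\{z>Y-K\}+\delta^{T-t}\one\{M'<z<y^*\},
\]
because $Y>M'$ implies $Y\le y^*$. Define $\psi(z)=\E[(z-M')^+\mid\mathcal E]$. Integrating from $y'$ to $y$ and using $\Pi_t(y)\le\Pi_T(y)$,
\[
(1-\delta)\Pr(M=0)(y-y')\le\delta^{T-t}\Pr(\mathcal E)\big(\psi(y^*)-\psi(y')\big)^+-\big(\Pi_t(y')-\Pi_T(y')\big).
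\]
We have $\Pi_\infty(y')-\Pi_T(y')=\delta^{T-t}\Pr(\mathcal E)(K-\psi(y'))$. So by \eqref{a:br}, the last bracket is at least $\delta^{T-t}\Pr(\mathcal E)(K-\psi(y'))^+$. As $\Pr(\mathcal E)\le\Pr(M=0)$, it follows that
\begin{equation}\label{a:gap}
(1-\delta)(y-y')\le\delta\big(\psi(y^*)-K\big)^+ .
\end{equation}

Next, $\psi(y^*)\le KU/u_K$. This is clear if $y^*=K$. Otherwise some buyer $i$ has types of worth arbitrarily close to $y^*$ that could enter at $T$ but do not. Conditional on nobody entering before $T$, the expected positive part of $y^*$ minus the highest date-$T$ entrant other than $i$ is therefore at most $K$. This expectation only falls if $i$ is included among the entrants. It is then at least $\psi(y^*)$ times the conditional probability that $k$ stays out at $T$, which is at least $u_K/U$.

By \eqref{a:el}, $U/u_K\le(y/K)^{1/\eta}\le1+y/(\eta K)$. Thus \eqref{a:gap} gives
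\[
y-y'\le\frac{\delta y}{(1-\delta)\eta}=\frac{q^2y}{(1+q)^2}\le\frac y4 .
\]
Using \eqref{a:el} again, $U/u'\le(4/3)^{1/\eta}\le1+1/\eta\le2-\delta\le1/\delta$.
\end{proof}

\paragraph{Marginal conditions for the free-schedule problem.}
Let $y_{k,r}=\inf\{y:G_k(y)\ge x_{k,r}\}\ge K$ be the highest worth of $k$ not called by date $r$, and let $\bar y_r=\max_ky_{k,r}$. Put
\[
I_r(y)=\int_0^yH_r(z)\,dz=\E(y-M_r)^+ .
\]
This function is convex, with $I_r(0)=0$ and $I_r(K)=KP_r$. Since $\E M_r=\int_0^\infty(1-H_r)$, lowering $\log x_{k,r}$ at unit speed changes $\Phi$ at rate $\delta^{r-t}D_{k,r}$, where
\begin{equation}\label{a:D}
D_{k,r}=c_rI_r(y_{k,r})-KP_{r-1}\rho_{k,r}+\delta_rKP_r(\lambda_{r+1}+\rho_{k,r+1}).
\end{equation}
The last term is absent for $r=T$, and $\lambda_{r+1}+\rho_{k,r+1}\ge1$ otherwise. For the problem starting at date 1, this derivative is two-sided.

Suppose $y_{i,r}>K$, and let $s$ be the first date after $r$ at which $i$'s threshold falls ($s=T+1$ if there is none). Lowering $x_{i,r},\dots,x_{i,s-1}$ together is feasible, so at a maximizer
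\begin{equation}\label{a:block}
\sum_{r'=r}^{s-1}\delta^{r'-r}D_{i,r'}\le0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:delay}]
We divide the dates into consecutive blocks, starting from $t$. Suppose a block starts at $r$. If $\bar y_r>K$, take a buyer $i$ with $y_{i,r}=\bar y_r$ and use the block $r,\dots,s-1$ of \eqref{a:block}. Throughout this block $y_{i,r'}=\bar y_{r'}$, so \eqref{a:D} and \eqref{a:block} give
\[
\sum_{r'\text{ in block}}\delta^{r'-t}c_{r'}I_{r'}(\bar y_{r'})\le K\sum_{r'\text{ in block}}\delta^{r'-t}\big(P_{r'-1}-\delta_{r'}P_{r'}\big).
\]
If $\bar y_r=K$, the same inequality holds for the block $\{r\}$, since $I_r(K)=KP_r$. Summing over blocks, the right side telescopes:
\begin{equation}\label{a:K}
\sum_{r=t}^T\delta^{r-t}c_r\,\E(\bar y_r-M_r)^+\le K .
\end{equation}

Either the best buyer has been called by date $r$, or $Z\le\bar y_r$. So $M_r\ge Z-(\bar y_r-M_r)^+$. With $\mathcal B=\{Z>m+K\}$,
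\[
\max\{m,M_r\}\ge m+\one_{\mathcal B}\big[Z-m-(\bar y_r-M_r)^+\big].
\]
Both $\one_{\mathcal B}$ and $M_r$ are nondecreasing in the independent types. Bounded nondecreasing functions of independent variables have nonnegative covariance (Harris, 1960), so
\[
\E\big[\one_{\mathcal B}(\bar y_r-M_r)^+\big]\le\Pr(\mathcal B)\,\E(\bar y_r-M_r)^+ .
\]
By \eqref{e:weights} and \eqref{a:K}, the right side of the inequality in the lemma is therefore at least $m+\E[\one_{\mathcal B}(Z-m-K)]=\E\max\{m,Z-K\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:thr}]
Take the schedule of Lemma~\ref{l:sort}. Let $C_t$ be its clairvoyant payoff from date $t$ on, given no earlier entry. Let $\Phi_t$ be the maximal free-schedule payoff in the corresponding state. We show by backward induction that $C_t\le\Phi_t$.

Condition on no entry before $t$, and let $G_k$ refer to this state. Let $\rho_k$ be the probability that $k$ stays out at $t$. Let $\ell_k(y)$ be the probability that he enters with worth at most $y$, and $\alpha_k(y)$ the probability that he stays out with worth above $y$. Then $G_k=\rho_k+\ell_k-\alpha_k$. The highest worth $M$ among the $n$ date-$t$ entrants has distribution function $\prod_k(\rho_k+\ell_k)$, and
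\begin{equation}\label{a:min}
\rho_k+\ell_k=\max\{\rho_k,G_k\}+\min\{\ell_k,\alpha_k\}.
\end{equation}
If $t=T$, the thresholds $x_{k,T}=\rho_k$ have the same cost as the given schedule and, by \eqref{a:min}, a weakly higher $\E M$. So $C_T\le\Phi_T$.

Let $t<T$. Let $\tilde x$ be a maximizer of $\Phi$ in the state reached when everybody stays out at $t$, and let $\tilde L$ be its expected discounted entry cost. Draw fresh types for \emph{all} buyers from that state, and let $\tilde M_r$ be the highest fresh worth that $\tilde x$ calls by date $r$. Given the date-$t$ outcome, the best buyer who has stayed out is stochastically dominated by the best fresh draw. Apply Lemma~\ref{l:delay} with $m=M$ if somebody enters, and the induction hypothesis if nobody does. This gives
\begin{equation}\label{a:ghost}
C_t\le c_t\,\E M+\sum_{r>t}\delta^{r-t}c_r\,\E\max\{M,\tilde M_r\}-K\E n-\delta\tilde L\prod_k\rho_k .
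\end{equation}

Compare this with the threshold schedule $x_{k,t}=\rho_k$ and $x_{k,r}=\rho_k\tilde x_{k,r}$ for $r>t$. It is feasible, and it has exactly the entry costs that appear in \eqref{a:ghost}. For $r\ge t$, the distribution function of the date-$r$ worth is $\prod_k\varphi_{k,r}$ in \eqref{a:ghost} and $\prod_k\varphi^\circ_{k,r}$ under $x$, where, with $\tilde x_{k,t}=1$,
\[
\varphi_{k,r}=(\rho_k+\ell_k)\max\{\tilde x_{k,r},1-\alpha_k/\rho_k\},\qquad\varphi^\circ_{k,r}=\max\{\rho_k\tilde x_{k,r},G_k\}.
\]
Both factors are nonincreasing in $r$. By \eqref{a:min} and $(\rho_k+\ell_k)(1-\alpha_k/\rho_k)=G_k-\ell_k\alpha_k/\rho_k$,
\[
\varphi_{k,t}-\varphi^\circ_{k,t}=\min\{\ell_k,\alpha_k\},\qquad\varphi_{k,r}-\varphi^\circ_{k,r}\ge-\ell_k\alpha_k/\rho_k\quad(r>t).
\]

If $\ell_k(y)$ and $\alpha_k(y)$ are both positive, Lemma~\ref{l:sort} places the types that they count in $[\delta U,U]$, while the types that stay out have measure at least $\delta U$. Then $\max\{\ell_k,\alpha_k\}\le\rho_k(1-\delta)/\delta$. So for every $y$,
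\begin{equation}\label{a:la}
(1-\delta)\min\{\ell_k,\alpha_k\}\ge\delta\,\ell_k\alpha_k/\rho_k .
\end{equation}

Fix $y$, and replace $\varphi_k$ by $\varphi_k^\circ$ for one buyer at a time. At each step the product of the other buyers' factors is largest at $r=t$. The weights $\delta^{r-t}c_r$ equal $1-\delta$ at $r=t$ and sum to $\delta$ over $r>t$. By \eqref{a:la}, each step therefore weakly lowers the weighted sum over $r$ of the distribution functions at $y$. Integrating over $y$ shows that the right side of \eqref{a:ghost} is at most $\Phi(x)\le\Phi_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sym}]
\textbf{Step 1: An elementary inequality.} For every $X>0$,
\begin{equation}\label{a:key}
(1-\delta)(e^X-1)-(1+\delta X)\big(e^{(1-q)X}-1\big)>q(1-q)X .
\end{equation}
The linear terms of the two sides agree. For $n\ge2$, the coefficient of $X^n/n!$ on the left is $1-q$ times
\[
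1+q-(1-q)^{n-1}-nq^2(1-q)^{n-2}.
\]
Let $p=(n-1)q(1-q)^{n-2}\in(0,1)$. The binomial theorem gives $(1-q)^{n-1}\le1-p$, and $nq^2(1-q)^{n-2}\le2qp$. So the displayed expression is at least $q-p(2q-1)>0$.

\textbf{Step 2: A bound for a buyer who is being called.}
Fix a maximizer and write $\bar x_r=\max_kx_{k,r}$. Here $y_{k,r}=w(x_{k,r})$. Suppose that $x_{j,r}<x_{j,r-1}$ and $x_{j,r}<\bar x_r$. Put
\[
a=I_r(y_{j,r})\ge KP_r,\qquad b=I_r(\bar y_r),\qquad X=\log(b/a).
\]
Convexity of $I_r$ and \eqref{a:el} give
\begin{equation}\label{a:X}
X\ge\eta\log(\bar x_r/x_{j,r})>0 .
\end{equation}
We claim that
\begin{equation}\label{a:B}
KP_{r-1}\rho_{j,r}\le a(1+\delta X).
\end{equation}

Multiplying all of $x_{j,r},\dots,x_{j,T}$ by a factor slightly above one is feasible, so $\sum_{s\ge r}\delta^{s-r}D_{j,s}\ge0$. In this sum the terms in $\rho_{j,s}$ cancel for $s>r$. As $y_{j,s}\le y_{j,r}$, we obtain
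\[
KP_{r-1}\rho_{j,r}\le c_ra+\delta_rL,\qquad L:=\sum_{s>r}\delta^{s-r-1}\big[c_sI_s(y_{j,r})+KP_{s-1}\lambda_s\big].
\]
This proves \eqref{a:B} for $r=T$. For $r<T$, take $z\in[x_{j,r},\bar x_r]$ and consider the alternative schedule that uses the thresholds $\min\{x_{k,r},z\}$ at all dates after $r$. Put $R(z)=\prod_k\min\{1,z/x_{k,r}\}$. The alternative's entry cost at date $r+1$ is at most $KP_r\log(1/R(z))$, and it has no later costs. Its distribution function after date $r$ equals $R(z)H_r(y)$ for $y<w(z)$. For $y\ge w(z)$ it equals $\prod_kG_k(y)$, which is at most $H_s(y)$ for every $s$. Since the alternative is no better than the maximizer,
\[
L\le R(z)\,I_r(w(z))+KP_r\log(1/R(z)).
\]
The function $R$ is continuous, with $R(\bar x_r)=1$. If $R(x_{j,r})\le a/b$, choose $z$ with $R(z)=a/b$. Otherwise choose $z=x_{j,r}$. In either case $L\le a+KP_rX\le a(1+X)$, and \eqref{a:B} follows.

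Now let $i$ be a buyer with $x_{i,r}=\bar x_r$. Raising $x_{j,r}$ alone is feasible, so $D_{j,r}\ge0$ and
\[
D_{i,r}\ge D_{i,r}-D_{j,r}=c_ra(e^X-1)-KP_{r-1}(\rho_{i,r}-\rho_{j,r})-\delta_rKP_r(\rho_{j,r+1}-\rho_{i,r+1}).
\]
Combining this with \eqref{a:B} and \eqref{a:key}, we find that if $\rho_{i,r}/\rho_{j,r}\le e^{(1-q)X}$, then
\begin{equation}\label{a:Di}
D_{i,r}>KP_r\big[q(1-q)X-\delta_r(\rho_{j,r+1}-\rho_{i,r+1})\big].
\end{equation}

\textbf{Step 3: A maximum principle.}
Let $\sigma_r=\log(\bar x_r/\min_kx_{k,r})$, with $\sigma_0=0$. Suppose that these spreads are not all zero. Choose $t$ to maximize $q^t\sigma_t$, so that
\begin{equation}\label{a:sigma}
\sigma_r\le q^{t-r}\sigma_t\qquad\text{for all }r .
\end{equation}
Let $i$ have the highest threshold at date $t$. Let $s$ be the first later date at which his threshold falls, or $T+1$ if there is none. He has the highest threshold at each of the dates $t,\dots,s-1$, and \eqref{a:block} applies to this block because $\bar x_t>u_K$. We bound $D_{i,r}$ from below at each date in the block.

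At $r=t$, let $j$ have the lowest threshold. Since $\sigma_{t-1}\le q\sigma_t<\sigma_t$, we must have $x_{j,t}<x_{j,t-1}$. By \eqref{a:X}, $X\ge\eta\sigma_t$, so
\[
\rho_{i,t}/\rho_{j,t}\le e^{\sigma_t+\sigma_{t-1}}\le e^{(1+q)\sigma_t}\le e^{(1-q)X}.
\]
Thus \eqref{a:Di} holds, with $q(1-q)X\ge q(1+q)\sigma_t$.

At a date $t<r<s$ we have $\rho_{i,r}=1$. If no threshold falls at $r$, then $P_{r-1}=P_r$ and \eqref{a:D} gives $D_{i,r}\ge0$. If some buyer $j$'s threshold falls, then $x_{j,r}<x_{j,r-1}\le\bar x_r$ and
\[
\rho_{i,r}/\rho_{j,r}\le\bar x_r/x_{j,r}\le e^{X/\eta}\le e^{(1-q)X}.
\]
So \eqref{a:Di} holds for this $j$.

For $r<s-1$ we have $\rho_{i,r+1}=1$, so the last term in \eqref{a:Di} only adds to the bound. That term is absent for $r=s-1=T$. For $r=s-1<T$,
\[
\rho_{j,s}-\rho_{i,s}\le\big(\log(\rho_{j,s}/\rho_{i,s})\big)^+\le\sigma_{s-1}+\sigma_s ,
\]
and by \eqref{a:sigma}, $\delta^{s-t}(\sigma_{s-1}+\sigma_s)\le q^{s-t}(1+q)\sigma_t\le q(1+q)\sigma_t$. Adding up and using $P_{s-1}\le P_t$,
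\[
\sum_{r=t}^{s-1}\delta^{r-t}D_{i,r}>KP_t\big[q(1+q)\sigma_t-q(1+q)\sigma_t\big]=0 .
\]
This contradicts \eqref{a:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
By Lemmas~\ref{l:clair} and~\ref{l:thr}, no mechanism yields more than $\Phi^*$. By Lemma~\ref{l:sym}, $\Phi^*=S(x)$ for some common thresholds $x$ with $x_T\ge u_K$. A recurring auction attains this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Sufficiency is Theorem~\ref{t:opt}. If $w(u)/u^\eta$ is not nondecreasing, there is a $u^*\in(0,1)$ with $w(u^*)>0$ and $u^*w'(u^*)<\eta w(u^*)$. It therefore remains to prove the second statement. Let $K=w(u^*)$.

\textbf{Step 1: The best recurring auction.}
Let $x$ maximize $S$, and put $\rho_t=x_t/x_{t-1}$. As noted after \eqref{e:S}, $x_T\ge u^*$. The derivative of $S$ with respect to $\log x_t$ is $-N\delta^{t-1}x_t^Nd_t$, where
\[
d_t=c_tw(x_t)-K\rho_t^{1-N}+\delta_tK\big[1+(N-1)(1-\rho_{t+1})\big].
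\]
If $t$ were the first date with $x_t=u^*$, then $d_t=K(1-\rho_t^{1-N})<0$, and raising $x_t$ would increase $S$. So $x_T>u^*$. If $t$ were the last date with $\rho_t=1$, then $d_t\ge c_t(w(x_t)-K)>0$, and lowering $x_t$ would increase $S$. So the thresholds are strictly decreasing, and $d_t=0$ for all $t$. This implies
\[
(1-\delta)\big(w(x_t)-K\big)\le K\big(\rho_t^{1-N}-1\big).
\]
For any $\zeta>0$, the ratio $\rho_t$ is thus bounded away from one as long as $x_t\ge u^*+\zeta$. Hence there is a $t_0$, independent of $T$, such that $u^*<x_t<u^*+\zeta$ for all $t>t_0$.

\textbf{Step 2: A perturbation.}
Give buyers 1 and 2 the thresholds $x_te^{\theta\varepsilon_t}$ and $x_te^{-\theta\varepsilon_t}$, and leave the others unchanged. For small $\theta>0$, each buyer's thresholds are still decreasing and lie in $(u^*,1)$. At the first date $\tau$ with any entry, award the item to the highest entrant.

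Each buyer's expected discounted allocation is nondecreasing in his type. Charge each entrant, upon entry, the amount that makes his expected payoff satisfy the envelope formula, with zero for the lowest type. Give nothing to an entrant whose report does not match his entry date. The only history at which a buyer can act is one without earlier entry. So every undominated deviation amounts to imitating another type, and none is profitable. The mechanism therefore attains \eqref{e:vs}.

The probability $x_t^N$ of no entry by date $t$ is unchanged. The expected entry cost at date $t$ falls by
\[
Kx_{t-1}^{N-1}x_t\big(2\cosh(\theta(\varepsilon_t-\varepsilon_{t-1}))-2\big)=Kx_{t-1}^{N-1}x_t(\varepsilon_t-\varepsilon_{t-1})^2\theta^2+O(\theta^4).
\]
The winner's worth differs from the highest worth $Z$ only if two types lie within $O(\theta)$ of the same $x_t$, and then only by $O(\theta)$. So the expected discounted worth of the winner is
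\[
\E[\delta^{\tau-1}Z]+O(\theta^3)=\sum_t\delta^{t-1}c_t\big(\E Z-\E[Z;\tau>t]\big)+O(\theta^3).
\]
With $G$ the distribution function of worth and $x_{k,t}$ the perturbed thresholds,
\[
\E[Z;\tau>t]=\int_0^\infty\Big(x_t^N-\prod_k\min\{x_{k,t},G(y)\}\Big)dy .
\]
Put $u=G(y)$ and $\xi=\theta|\varepsilon_t|$. The perturbation raises the integrand by $u^{N-1}(u-x_te^{-\xi})$ for $u\in[x_te^{-\xi},x_t]$, and by $x_t^{N-1}(x_t-ue^{-\xi})$ for $u\in[x_t,x_te^{\xi}]$. It leaves the integrand unchanged elsewhere. The integral therefore rises by $x_t^{N+1}w'(x_t)\varepsilon_t^2\theta^2+o(\theta^2)$. In total, the objective changes by $\theta^2Q(\varepsilon)+o(\theta^2)$, with $Q$ as in \eqref{e:Q}.

\textbf{Step 3: Alternation.}
Since $(1-\delta)u^*w'(u^*)<(1+q)^2K$, we can choose $\zeta>0$ and an integer $n$ such that
\[
(n-1)(1+q)^2K(u^*)^N>n(1-\delta)\max_{u^*\le u\le u^*+\zeta}u^{N+1}w'(u).
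\]
Take $t_0$ from Step 1 and any $T>t_0+n$. Let $\varepsilon_t=(-1/q)^t$ for $t_0<t\le t_0+n$, and $\varepsilon_t=0$ otherwise. At each of these $n$ dates $\delta^t\varepsilon_t^2=1$. At each of them except the first, $\delta^t(\varepsilon_t-\varepsilon_{t-1})^2=(1+q)^2$. Hence $Q(\varepsilon)>0$, and the perturbed mechanism is strictly better for small $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:small}]
All $N-1$ rivals have zero worth with probability $u_0^{N-1}$. So \eqref{e:ubar} gives $(1-\delta)u_0^{N-1}w(\bar u)\le K$, and hence $w(\bar u)\le\gamma u_0/\eta$. On $(u_0,\bar u]$ we then have $uw'(u)\ge\gamma u_0\ge\eta w(u)$, and Theorem~\ref{t:opt} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:crowd}]
For either objective, $w(u)=0$ for $u\le1-\pi$, and $w(u)=w_0\big((u-1+\pi)/\pi\big)$ otherwise. Wherever $w>0$, we therefore have $uw'(u)\ge(1-\pi)\gamma w(u)/\pi\ge\eta w(u)$, and Theorem~\ref{t:opt} applies.
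\end{proof}

\end{document}
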